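\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[paper=a4paper,left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Gen}{\mathsf{Gen}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\tp}{\mathsf{top}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\rmod}{\mathsf{mod}\text{-}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\lra}{\longrightarrow}

\title[Tilting to Coxeter-Dynkin algebras]{A short proof of the tilting theorem for Coxeter-Dynkin algebras of canonical type}
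\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perniok defined Coxeter-Dynkin algebras of canonical type over an arbitrary field and realised them as endomorphism algebras of two tilting objects over the squid algebra. We read off the tilting property and the endomorphism algebra of the first object from the kernel and cokernel of a single multiplication map. The second object turns out to be the image of the first under the Nakayama functor. Finally, we give a direct proof of his theorem that a Coxeter-Dynkin algebra is representation-finite exactly when it is domestic, and that it is then tilted.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Over an algebraically closed field, the derived category of a weighted projective line contains several distinguished tilting objects. The best known one gives Ringel's \emph{canonical algebra} \cite{RingelTame,GL}, and another gives the \emph{squid algebra}. A third, motivated by singularity theory, gives the \emph{Coxeter-Dynkin algebra of canonical type} \cite{LP,BKL}, which is called the octopus in \cite{STW}. Ringel defined the first two algebras over an arbitrary field and showed that they are derived equivalent \cite{RingelCanonical}.

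Perniok has recently done the same for the third \cite{Perniok}. His main result is that the Coxeter-Dynkin algebra $B$ is the endomorphism algebra of a tilting module over the squid algebra $A$ \cite[Thm.~2.4]{Perniok}. The proof applies the generalised APR-tilting theorem of Brenner and Butler \cite{BB} and then determines the morphism spaces and their composition one at a time. A second tilting object with endomorphism algebra $B$ is constructed in \cite[Thm.~3.3]{Perniok} from reflection functors and a strengthened form of a theorem of Barot and Lenzing \cite{BL}. Lastly, $B$ is shown to be representation-finite precisely in the domestic case, where it is tilted \cite[Thm.~6.2]{Perniok}. That argument passes through the canonical algebra to a tame hereditary algebra. It locates the summands of a tilting complex with the help of Lenzing's canonical lattices \cite{Lenzing}, and concludes by a criterion from \cite{RingelTame}.

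Our goal is to prove these three theorems, in the same generality, by simpler means. The new summand $X$ of the tilting module has a projective resolution for which $\Hom_A(X,Y)$ and $\Ext^1_A(X,Y)$ are the kernel and the cokernel of one structure map $\mu_Y$ of the module $Y$. For the relevant $Y$, this map is an identity map or the projection onto a quotient. This gives the tilting property and the algebra $B$ at once, with no appeal to the generalised APR-tilting theorem. The same computation shows that the Nakayama functor sends the first tilting object to the second, so no further construction is needed. For the representation type we work with $B$ alone: it is a one-point-extension of a hereditary algebra, and its Euler form can be diagonalised by hand.

Several ingredients are taken from earlier work. The module $X$ and its resolution are those of \cite{Perniok}, and the bijectivity of $\mu_Y$ for the projectives on the arms occurs in the proof of \cite[Lemma~2.3]{Perniok}, where it serves to show $\Hom_A(X,Y)=0$. Our point is that this map controls the whole theorem. Replacing a projective by the cone of an approximation is the familiar mutation of \cite{Bondal,AI}, and its relation to Brenner-Butler tilting is explained by Ladkani \cite{Ladkani}. In the last section we use the slices of Happel and Ringel \cite{HR}, in the spirit of \cite{HRdirecting}, and lift a tilting module to a one-point-extension as in \cite{BL}. Deducing finite type from the positivity of a quadratic form on non-negative vectors is also classical \cite{BongartzForms,RingelTame}. No result of \cite{Perniok} is used in our proofs.

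\medskip\noindent
\emph{Outline.} Section~\ref{sec:algebras} introduces $A$ and $B$, with a short proof of the numerical condition under which $B$ is defined. Section~\ref{sec:tilting} contains the tilting theorem and the comparison of the two tilting objects. Sections~\ref{sec:euler} and~\ref{sec:type}, which are independent of Section~\ref{sec:tilting}, treat the Euler form and the representation type.

\medskip\noindent
\emph{Notation.} Algebras and modules are finite-dimensional over an arbitrary field $k$, which acts centrally on all bimodules. Modules are right modules unless stated otherwise. We put $|N|=\dim_kN$ and $\sD=\Hom_k(-,k)$, and $\tau$ denotes the Auslander-Reiten translation. A module $T$ over an algebra $\Gamma$ is a (classical) \emph{tilting module} if it has projective dimension at most one, $\Ext^1_\Gamma(T,T)=0$, and there is an exact sequence $0\to\Gamma\to T_0\to T_1\to0$ with $T_0,T_1\in\add T$. By Happel's theorem \cite[Ch.~III]{Happel}, $\Hom_\Gamma(T,-)$ then induces a triangle equivalence $\kD^b(\rmod\Gamma)\to\kD^b(\rmod\End_\Gamma(T))$.

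\section{The squid and the Coxeter-Dynkin algebra}\label{sec:algebras}

Let $F$ and $G$ be division algebras and $M$ an $F$-$G$-bimodule with $\dim{}_FM\cdot\dim M_G=4$. Put $\varepsilon=\frac12\dim{}_FM$. A \emph{representation} of $M$ consists of an $F$-module $U$, a $G$-module $V$ and a $G$-linear map $U\otimes_FM\to V$. We fix $t\geq1$, \emph{weights} $p_1,\dots,p_t\geq2$ and pairwise non-isomorphic regular-simple representations
\[
\rho_i:\ U_i\otimes_FM\lra V_i\qquad(1\leq i\leq t).
\]
We need only the following properties of regular-simple representations \cite{DR76}: the algebra $D_i=\End(\rho_i)$ is a division algebra, and $\dim(U_i)_F=\varepsilon\dim(V_i)_G>0$. In particular, $\rho_i$ is indecomposable and non-zero. Both $U_i$ and $V_i$ are left $D_i$-modules, and
\begin{equation}\label{eq:dims}
|M|=2\varepsilon|F|,\qquad |G|=\varepsilon^2|F|,\qquad |V_i|=\varepsilon|U_i|.
\end{equation}
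We write $U_i^\vee=\Hom_{D_i}(U_i,D_i)$ and
\[
m_i=\dim{}_{D_i}U_i\cdot\dim(U_i)_F=\frac{|U_i|^2}{|D_i|\,|F|},\qquad m=m_1+\dots+m_t.
\]

\begin{definition}
The \emph{squid algebra} $A$ has orthogonal idempotents $e_F$, $e_G$ and $e_i(j)$, for $1\leq i\leq t$ and $1\leq j\leq p_i-1$, with sum $1$. Its non-zero components are
\[
\begin{array}{lll}
e_FAe_F=F, & e_FAe_G=M, & e_GAe_G=G,\\[3pt]
e_i(j)Ae_i(l)=D_i\ \ (l\leq j),\quad & e_i(j)Ae_F=U_i,\quad & e_i(j)Ae_G=V_i.
\end{array}
\]
Products are formed using the bimodule structures and the maps $\rho_i$.
\end{definition}

Put $\bar e=1-e_F$ and $R=\bar eA\bar e$. This is the hereditary tensor algebra of a star-shaped species with centre $G$, whose $i$-th arm is $D_i\to\dots\to D_i\xrightarrow{V_i}G$. Consider the map of $F$-$G$-bimodules
\[
\theta_0:\ M\lra\bigoplus_{i=1}^t\Hom_{D_i}(U_i,V_i)\cong\bigoplus_{i=1}^tU_i^\vee\otimes_{D_i}V_i,\qquad
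\xi\longmapsto\big(\rho_i(-\otimes\xi)\big)_i.
\]

\begin{lemma}\label{lem:rank}
The map $\theta_0$ is injective if and only if $m\geq2$, and surjective if and only if $m\leq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:dims}, the source has dimension $2\varepsilon|F|$ and the target has dimension $m\varepsilon|F|$. It therefore suffices to show that if $K=\ker\theta_0$ is non-zero, then $m=1$ and $|M/K|=\frac12|M|$.

Since $\rho_1\neq0$, such a $K$ is a proper non-zero subbimodule. Hence $M$ has dimension two on each side, and $M/K$ has dimension one on each side. Every $\rho_i$ is an indecomposable representation of $M/K$. As $-\otimes_FM/K$ is an equivalence from $F$-modules to $G$-modules, these representations are just linear maps, and a non-zero indecomposable linear map is an isomorphism of lines. So every $\rho_i$ is isomorphic to the projection $F\otimes_FM\to M/K$, whose endomorphism algebra is $F$. Thus $t=1$ and $m_1=1$.
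\end{proof}

From now on we assume $m\geq2$ and put $W=\cok\theta_0$.

\begin{definition}[{\cite[Def.~1.5]{Perniok}}]
The \emph{Coxeter-Dynkin algebra of canonical type} $B$ has the same idempotents as $A$, and $\bar eB\bar e=R$. Its other non-zero components are at most
\[
e_FBe_F=F,\qquad e_FBe_i(1)=U_i^\vee,\qquad e_FBe_G=W.
\]
The additional products are given by the bimodule structures and the canonical maps $U_i^\vee\otimes_{D_i}V_i\to W$.
\end{definition}

Since $e_i(1)R=D_i\oplus V_i$, the definition says that
\begin{equation}\label{eq:B}
B=\begin{pmatrix}F&Z\\0&R\end{pmatrix},\qquad
Z=\cok\Big(M\xrightarrow{\ \theta_0\ }\bigoplus_{i=1}^tU_i^\vee\otimes_{D_i}e_i(1)R\Big),
\end{equation}
where $M$ is viewed as an $F$-$R$-bimodule concentrated at the vertex $G$.

\begin{remark}
The standing hypothesis of \cite{Perniok} is a list of six equivalent conditions \cite[Prop.~1.4]{Perniok}. The first is the injectivity of $\theta_0$ and the last is $m\geq2$, so our setting is the same.
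\end{remark}

\section{Derived equivalence via a multiplication map}\label{sec:tilting}

Write $A=P\oplus Q$ with $P=e_FA=F\oplus M$ and $Q=\bar eA$. The $F$-$A$-bimodule
\[
E=\bigoplus_{i=1}^t\Hom_{D_i}(U_i,e_i(1)A)\cong\bigoplus_{i=1}^tU_i^\vee\otimes_{D_i}e_i(1)A
\]
lies in $\add Q$. Multiplication with the elements of $U_i=e_i(1)Ae_F$ defines a bimodule map
\[
\theta:\ P\lra E,\qquad a\longmapsto(u\mapsto ua)_i.
\]
It embeds $F$ into $Ee_F$, and it maps $M$ to $Ee_G$ by $\theta_0$. So it is injective, and we obtain an exact sequence of $F$-$A$-bimodules
\begin{equation}\label{eq:X}
0\lra P\xrightarrow{\ \theta\ }E\lra X\lra0.
\end{equation}
For an $A$-module $Y$, consider the multiplication map
\[
\mu_Y:\ \bigoplus_{i=1}^tYe_i(1)\otimes_{D_i}U_i\lra Ye_F,\qquad y\otimes u\longmapsto yu.
\]

\begin{lemma}\label{lem:mu}
The map $\Hom_A(\theta,Y)$ is naturally isomorphic to $\mu_Y$. Hence $\Hom_A(X,Y)\cong\ker\mu_Y$ and $\Ext^1_A(X,Y)\cong\cok\mu_Y$. Moreover:
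\begin{enumerate}
\item[(a)] $\mu_Q$ is bijective, and $\mu_P$ is the map $0\to F$.
\item[(b)] $\mu_X$ is surjective, and its kernel has dimension $|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom_A(P,Y)=Ye_F$. The source of $\mu_Y$ is identified with $\Hom_A(E,Y)$ by sending $y\otimes u\in Ye_i(1)\otimes U_i$ to $(\psi_l)_l\mapsto y\psi_i(u)$; this is bijective, as one sees by choosing $D_i$-bases of the $U_i$. The composite of this homomorphism with $\theta$ is $a\mapsto yua$, which proves the first claim.

(a) For $Y=e_i(j)A$ the map is $D_i\otimes_{D_i}U_i\to U_i$. For $Y=e_GA$ it is $0\to0$, and for $Y=P$ it is $0\to F$.

(b) We have $Xe_i(1)=Ee_i(1)$ and $Xe_F=Ee_F/\theta(F)$. So $\mu_X$ is the map $\mu_E$, which is bijective by (a), followed by the projection $Ee_F\to Ee_F/\theta(F)$.
\end{proof}

Let $S=\tp(e_FA)$, and let $\nu=\sD\Hom_A(-,A)$ be the Nakayama functor.

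\begin{theorem}[{\cite[Thm.~2.4]{Perniok}}]\label{thm:tilting}
The module $T=X\oplus Q$ is a classical tilting module with $\End_A(T)\cong B$, and $X\cong\tau^{-1}S$. In particular, $\Hom_A(T,-)$ induces a triangle equivalence $\kD^b(\rmod A)\to\kD^b(\rmod B)$.
\end{theorem}

\begin{proof}
By \eqref{eq:X}, $T$ has projective dimension at most one, and there is an exact sequence $0\to A\to E\oplus Q\to X\to0$. Lemma~\ref{lem:mu} gives $\Ext^1_A(X,T)=0$. So $T$ is a tilting module.

The lemma also gives $\Hom_A(X,Q)=0$ and $|\End_A(X)|=|F|$. The left action of the division algebra $F$ on $X$ therefore identifies $F$ with $\End_A(X)$. Consequently, as algebras,
\[
\End_A(T)=\begin{pmatrix}\End_A(X)&\Hom_A(Q,X)\\0&\End_A(Q)\end{pmatrix}
=\begin{pmatrix}F&X\bar e\\0&R\end{pmatrix}.
\]
Multiplying \eqref{eq:X} by $\bar e$ on the right yields the presentation of the $F$-$R$-bimodule $Z$ in \eqref{eq:B}. Hence $X\bar e=Z$ and $\End_A(T)\cong B$.

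Finally, Lemma~\ref{lem:mu}(a) shows that $\Hom_A(\theta,A)$ is injective with cokernel $\tp(Ae_F)$. Dualising gives an exact sequence
\begin{equation}\label{eq:nu}
0\lra S\lra\nu P\xrightarrow{\ \nu\theta\ }\nu E\lra0.
\end{equation}
The presentation \eqref{eq:X} is minimal because $P$ and $E$ have no common summand, so $\tau X\cong S$. As $X$ is indecomposable, $X\cong\tau^{-1}S$.
\end{proof}

By \cite[\S4]{RingelCanonical}, $B$ is thus also derived equivalent to the canonical algebra of the same data. The second tilting object comes with no extra work.

\begin{corollary}[{\cite[Thm.~3.3]{Perniok}}]\label{cor:second}
The object
\[
\sD(Ae_G)\ \oplus\ \bigoplus_{i=1}^t\bigoplus_{j=1}^{p_i-1}\sD(Ae_i(j))\ \oplus\ S[1]
\]
of $\kD^b(\rmod A)$ is the image of $T$ under the derived Nakayama functor. In particular, it is a tilting complex with endomorphism algebra $B$.
\end{corollary}

\begin{proof}
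The algebra $A$ is triangular with division algebras on the diagonal, so it has finite global dimension. Hence the derived Nakayama functor is a triangle autoequivalence \cite[I.4.6]{Happel}, and so it preserves tilting complexes and their endomorphism algebras. It sends $Q$ to $\sD(A\bar e)$, and it sends $X$ to $S[1]$ by \eqref{eq:X} and \eqref{eq:nu}.
\end{proof}

\section{Euler form}\label{sec:euler}

We put
\[
\chi=2-\sum_{i=1}^tm_i\Big(1-\frac1{p_i}\Big)
\]
and call $B$ \emph{domestic} if $\chi>0$. This agrees with the condition $\delta<0$ of \cite[\S5]{Perniok}. Indeed, the symbol defined there has the entries $\varepsilon'=\max(\varepsilon,\varepsilon^{-1})$ and $d_i=m_i/\varepsilon'$, so that $\delta=-\lcm(p_1,\dots,p_t)\,\chi/\varepsilon'$.

Let $P_F,P_G,P_i(j)$ be the indecomposable projective $B$-modules and $S_F,S_G,S_i(j)$ their tops. We regard $R$-modules as $B$-modules annihilated by $e_F$. Since $\bar eB=R$, projective $R$-modules remain projective over $B$. We have $S_G=P_G$, and by \eqref{eq:B} the other simple modules have the resolutions
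\begin{gather*}
0\to V_i\otimes_GP_G\to P_i(1)\to S_i(1)\to0,\qquad
0\to P_i(j-1)\to P_i(j)\to S_i(j)\to0\quad(j\geq2),\\
0\to M\otimes_GP_G\to\bigoplus_{i=1}^tU_i^\vee\otimes_{D_i}P_i(1)\to P_F\to S_F\to0.
\end{gather*}
Write a class in the Grothendieck group as $x=x_F[S_F]+x_G[S_G]+\sum x_{ij}[S_i(j)]$, and set $x_{ip_i}=0$. The resolutions show that the Euler form, given on modules by $q(Y)=\sum_n(-1)^n|\Ext^n_B(Y,Y)|$, is
\[
q(x)=|F|x_F^2+|M|x_Fx_G+|G|x_G^2
+\sum_{i=1}^t\Big(|D_i|\sum_{j=1}^{p_i-1}x_{ij}(x_{ij}-x_{i,j+1})-\big(|U_i|x_F+|V_i|x_G\big)x_{i1}\Big).
\]
Its restriction to $x_F=0$ is the Euler form of $R$.

\begin{lemma}\label{lem:form}
The Euler form of $R$ is positive definite if and only if $\chi>0$. In this case $q$ is positive semidefinite but not definite, and for every $c$ there are only finitely many classes $x$ with non-negative coordinates and $q(x)\leq c$.
\end{lemma}

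\begin{proof}
Put $s=x_F+\varepsilon x_G$ and $x_{i0}=s\,|U_i|/|D_i|$. By \eqref{eq:dims},
\[
2q(x)=2|F|s^2+\sum_{i=1}^t|D_i|\Big(\sum_{j=1}^{p_i}(x_{i,j-1}-x_{ij})^2-x_{i0}^2\Big).
\]
The $p_i$ differences on the $i$-th arm add up to $x_{i0}$, and $|D_i|x_{i0}^2=m_i|F|s^2$. Subtracting from each difference their mean gives
\[
2q(x)=\chi|F|s^2+\sum_{i=1}^t|D_i|\sum_{j=1}^{p_i}\Big(x_{i,j-1}-x_{ij}-\frac{x_{i0}}{p_i}\Big)^2.
\]
If $\chi\leq0$, then $q(x)\leq0$ for the rational vector with $x_F=0$, $x_G=1$ and $x_{ij}=(1-j/p_i)x_{i0}$. If $\chi>0$, then $q$ is a positive definite form in $s$ and the $x_{ij}$. The remaining claims follow, since a bound on $s$ bounds $x_F$ and $x_G$ when these are non-negative.
\end{proof}

\section{Representation type in the domestic case}\label{sec:type}

A \emph{path} is a sequence of non-zero non-invertible maps $N_0\to\dots\to N_r$ between indecomposable modules. We allow $r=0$ and call $N_r$ a \emph{successor} of $N_0$. Besides basic Auslander-Reiten theory, we use the following classical facts.
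\begin{enumerate}
\item[(F1)] A hereditary algebra is representation-finite if and only if its Euler form is positive definite. In that case no path of positive length is closed, and each $\tau$-orbit runs from a projective to an injective module \cite[Ch.~VIII]{ARS}.
\item[(F2)] If the Euler form of a hereditary algebra is positive semidefinite, then the class of an indecomposable module is a real root or lies in the radical \cite{DR76,DR78}. In particular, the form is bounded on indecomposable modules.
\item[(F3)] A module $\Sigma$ of projective dimension at most one with $\Ext^1(\Sigma,\Sigma)=0$ is tilting if it has as many non-isomorphic indecomposable summands as there are simple modules. A tilting module $\Sigma$ is also a left tilting module over $\End(\Sigma)$, with the original algebra as its opposite endomorphism algebra. The functor $\Hom(\Sigma,-)$ is an equivalence from the category $\Gen\Sigma$ of modules generated by $\Sigma$ onto a class of modules closed under submodules \cite{BB,BongartzTilted,HR}.
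\item[(F4)] An algebra whose indecomposable modules have bounded dimension is representation-finite \cite{Roiter}.
\end{enumerate}

\begin{lemma}\label{lem:Z}
If $\chi>0$, then no path of $R$-modules joins two non-isomorphic indecomposable summands of $Z$.
\end{lemma}

\begin{proof}
From $\chi>0$ and $p_i\geq2$ we get $m<4$.

\emph{Case 1: $m=3$.} Here $|W|=\varepsilon|F|$, so $W$ has dimension $\varepsilon$ over $F$ and $\varepsilon^{-1}$ over $G$. Both numbers must be $1$. The cokernel of $U_i^\vee\otimes_{D_i}V_i\to W$ equals that of $M\to\bigoplus_{l\neq i}U_l^\vee\otimes_{D_l}V_l$. It vanishes by Lemma~\ref{lem:rank} applied to the $\rho_l$ with $l\neq i$, or trivially if $t=1$. Hence the elements of $U_i^\vee\subseteq Z$ annihilated by $V_i$ form a proper $F$-$D_i$-subbimodule. As $m_i\leq3$, the bimodule $U_i^\vee$ has dimension one on some side, so this subbimodule is zero. Thus $Z$ has simple socle $W$ and is indecomposable.

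\emph{Case 2: $m=2$.} Here $W=0$, so $Z$ is a direct sum of copies of the $S_i(1)$. For $t=1$ there is nothing to prove. Otherwise $t=2$ and $m_1=m_2=1$. Then $V_i$ has dimension $\varepsilon$ over $D_i$ and $\varepsilon^{-1}$ over $G$, and again both are $1$. So $R$ has Dynkin type $\mathbb A$ with unique sink $G$, and its indecomposable modules are the interval modules. An interval module which is non-zero at $G$ has socle $S_G$, so it receives no non-zero map from a module supported on an arm. Hence all successors of $S_i(1)$ are supported on the $i$-th arm.
\end{proof}

The next lemma is a standard construction of a slice; compare \cite{HR} and \cite[Ch.~VIII]{ASS}.

\begin{lemma}\label{lem:slice}
If $\chi>0$, then there is a tilting $R$-module $\Sigma$ such that $Z\in\add\Sigma$ and $\End_R(\Sigma)$ is hereditary.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:form} and (F1), $R$ is representation-finite. Let $\kU$ be the set of indecomposable $R$-modules, up to isomorphism, which are injective or successors of a summand of $Z$. It is closed under successors, since $R$ is hereditary. Let $\Sigma$ be the direct sum of those $N\in\kU$ with $\tau N\notin\kU$, including the projective modules in $\kU$.

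The set $\kU$ meets each $\tau$-orbit in a non-empty final segment, so $\Sigma$ has exactly one summand from each orbit. For summands $N,N'$ of $\Sigma$ we have $\Ext^1_R(N,N')\cong\sD\Hom_R(N',\tau N)=0$. Thus $\Sigma$ is tilting by (F3). Let $N$ be a non-projective indecomposable summand of $Z$. Then $\tau N$ is not injective. A path from a summand of $Z$ to $\tau N$ could be continued to $N$, contradicting Lemma~\ref{lem:Z} or (F1). So $\tau N\notin\kU$, and $Z\in\add\Sigma$.

By (F3), an indecomposable submodule of $\End_R(\Sigma)$ has the form $\Hom_R(\Sigma,Y)$, where $Y\in\Gen\Sigma$ is indecomposable and maps non-trivially to an indecomposable summand $N$ of $\Sigma$. In particular $Y\in\kU$. Suppose $\tau Y\in\kU$. Then $Y$ is not projective, hence neither is $N$, and $\Hom_R(\tau Y,\tau N)\cong\Hom_R(Y,N)\neq0$. This gives $\tau N\in\kU$, a contradiction. So $Y$ is a summand of $\Sigma$, and $\Hom_R(\Sigma,Y)$ is projective.
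\end{proof}

\begin{theorem}[{\cite[Thm.~6.2]{Perniok}}]\label{thm:type}
The algebra $B$ is representation-finite if and only if it is domestic. In this case $B$ is the endomorphism algebra of a tilting module over a tame hereditary algebra.
\end{theorem}

\begin{proof}
If $\chi\leq0$, the factor algebra $R$ of $B$ is representation-infinite by Lemma~\ref{lem:form} and (F1).

Let $\chi>0$. Take $\Sigma$ as in Lemma~\ref{lem:slice} and put $L=P_F\oplus\Sigma$. A projective resolution of $\Sigma$ over $R$ is also one over $B$, and $\Hom_B(N,P_F)=\Hom_R(N,Z)$ for every $R$-module $N$. Hence $L$ has projective dimension at most one, and
\[
\Ext^1_B(L,L)=\Ext^1_R(\Sigma,Z\oplus\Sigma)=0.
\]
By (F3), $L$ is a tilting $B$-module. Its endomorphism algebra
\[
H=\begin{pmatrix}F&\Hom_R(\Sigma,Z)\\0&\End_R(\Sigma)\end{pmatrix}
\]
is hereditary, because $\Hom_R(\Sigma,Z)$ is projective over the hereditary algebra $\End_R(\Sigma)$. By (F3) again, $L$ is a left tilting module over $H$. As $H$ is hereditary, $\sD L$ is a right tilting module over $H$, and $\End_H(\sD L)\cong B$.

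The equivalence $\kD^b(\rmod B)\cong\kD^b(\rmod H)$ preserves Euler forms. By Lemma~\ref{lem:form}, the form of $H$ is positive semidefinite but not definite, so $H$ is tame. Every indecomposable $B$-module corresponds to a shift of an indecomposable $H$-module. By (F2), $q$ is therefore bounded on indecomposable $B$-modules. Lemma~\ref{lem:form} now bounds their dimensions, and (F4) completes the proof.
\end{proof}

\end{document}
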